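# THRESHOLD ALGORITHMS GENERATING SCALE FREE DIGRAPHS OVER THE LARGEST POSSIBLE RANGE OF DEGREES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the two-threshold algorithm that Volchenkov and Blanchard proposed for generating directed graphs with independently tunable exponents $\gamma_{\rm out}=1+a$ and $\gamma_{\rm in}=1+b$. When both exponents are below 2, it reproduces the two power laws on $N$ vertices up to cutoffs of orders $N^{(1-b)/(1-ab)}$ and $N^{(1-a)/(1-ab)}$, whose prefactors we find. When one exponent exceeds 2, it fails unless the two laws have equal means.

For every pair of exponents in $(1,\infty)$, we then determine which cutoff exponents a simple digraph can have, and we reach them with a modified threshold algorithm running in linear time. For exponents below 2, a second modification attains the optimal prefactors as well.

As a by-product, we locate the graphicality transition of undirected power law sequences on the critical scale $N^{1/\gamma}$.

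**PACS codes:** 02.50.-r, 05.40.-a, 89.75.Hc

## 1 Introduction

In many technological, biological and social networks, the proportion of vertices with $k$ links is well described by
$$P(k)\propto k^{-\gamma}. \tag{1}$$
If the links are directed, there are two exponents, and they need not agree. For the World Wide Web, $\gamma_{\rm in}\approx2.1$ and $\gamma_{\rm out}\approx2.7$ [2]. Exponents below 2 are also reported [3]. A general purpose generator should therefore accept any two exponents and keep both laws valid over as many degrees as possible.

Preferential attachment [4] has a directed version with two different exponents [5], but its mean degree is bounded, which excludes $\gamma<2$. Chen and Olvera-Cravioto [6] generate simple digraphs with two prescribed degree laws whose means are finite and equal. Williams and Del Genio [7] treat exponents between 2 and 3. They reconcile the means by conditioning one degree sequence, which changes its law.

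For $\gamma<2$, the ban on multiple edges becomes restrictive. Undirected power law sequences without a cutoff are then not realizable [8]. Baek, Kim, Ha and Jeong [9] showed that the cutoff can grow at most like $N^{1/\gamma}$, and left the behavior on this critical scale undecided. Valigi et al. [10] recently extended the analysis to undirected double power laws. Generators in this regime include fitness models [3], a directed model with a tunable out-degree exponent [11], and graphs built from exchangeable random measures [12]. Bipartite versions of the latter [13] have two exponents in $(1,2)$, and their vertex counts obey scaling relations of the same form as (3) below. There, however, the exponent dictates the whole limiting law.

Volchenkov and Blanchard [1], building on the toy model of [14], proposed to let a vertex gain edges until a random performance variable exceeds a random threshold. For one threshold they computed the out-degree law and obtained every $\gamma\in(1,\infty)$. They also stated that a second threshold allows $\gamma_{\rm in}$ and $\gamma_{\rm out}$ to be tuned independently, but did not analyze the interaction of the two thresholds.

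We carry out that analysis, find what any simple digraph can achieve, and give algorithms that achieve it. We know of no earlier determination of the admissible cutoffs for two different exponents, and of no earlier generator reaching them for all pairs.

Section 2 defines the model and states the results. Section 3 solves the two-threshold algorithm. Section 4 contains the general bounds and the optimal algorithms, and Sec. 5 concludes.

## 2 Motivation and description of the algorithm

The two degree sequences of a simple digraph (no loops, no repeated edges) constrain each other. They have the same sum, and every hub needs many distinct partners. Neither constraint is visible when one follows a single vertex.

Give each of $N$ vertices an *out-port* and an *in-port*. Each port has a threshold and is tested repeatedly against performance values drawn from a density $f$. A test is passed if the value is below the threshold. After each test the threshold is kept with probability $\eta$ and redrawn otherwise. Its density is $g$ for out-ports and $v$ for in-ports.

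The number of tests passed before the first failure is the *quota* of the port. We denote the out-quotas by $D_i$ and the in-quotas by $C_i$. All are independent, and their laws are those computed in [1]. We assume only that
$$S(k)=\Pr(D\ge k)\sim Ak^{-a},\qquad R(k)=\Pr(C\ge k)\sim Bk^{-b}, \tag{2}$$
with $a,b,A,B>0$. By [1], this holds for $\eta=1$, $f\propto u^\alpha$, $g\propto(1-u)^{a-1}$ and $v\propto(1-u)^{b-1}$.

**Algorithm I.** The vertices $n=1,\dots,N$ take one turn each.

**i)** An in-port $j$ is *open* if its degree is below $C_j$. Let $m_n$ be the number of open in-ports on vertices other than $n$.

**ii)** Vertex $n$ sends edges to a uniformly chosen set of $\min(D_n,m_n)$ of these ports.

The description in [1] does not specify to which vertex the absorption threshold belongs, and it uses one performance value for both tests. We give each port its own threshold and its own tests, so that the one-threshold law of [1] applies exactly to both quotas. Without in-quotas, one obtains the digraph studied in [15].

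Let $N_{\rm out}(k)$ and $N_{\rm in}(k)$ count the vertices of out-degree and in-degree at least $k$, and let $M$ be the number of edges. A sequence of digraphs *follows the two laws up to* $(K,L)$ if
$$\frac{N_{\rm out}(k)}{NS(k)}\to1,\qquad \frac{N_{\rm in}(l)}{NR(l)}\to1$$
uniformly in $k\le K$ and $l\le L$. A digraph is *exact up to* $(K,L)$ if, for every vertex $i$,
$$\min(k_{\rm out}(i),K)=\min(D_i,K),\qquad \min(k_{\rm in}(i),L)=\min(C_i,L).$$
Its degrees below the cutoffs are then precisely the independent samples drawn by the thresholds.

For $a,b<1$, define two scales by $K_0=NBL_0^{-b}$ and $L_0=NAK_0^{-a}$, that is,
$$K_0^{1-ab}=NB(NA)^{-b},\qquad L_0^{1-ab}=NA(NB)^{-a}. \tag{3}$$
In the next two sections we prove the following statements. "W.h.p." means with probability tending to one as $N\to\infty$, and $\varepsilon\in(0,1)$ is arbitrary and fixed.

**A.** *In Algorithm I, both empirical degree distributions converge in probability to the quota laws if and only if one of the following holds:*

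- $a\le1$ *and* $b<1$;
- $a=b=1$;
- $a,b>1$ *and* $\mathbb ED=\mathbb EC$.

*In the first two cases there is a random level $\Phi$ such that w.h.p. no in-degree exceeds $(1+\varepsilon)\Phi$, and the graph is exact up to $\big((1-\varepsilon)NB\Phi^{-b},(1-\varepsilon)\Phi\big)$. In probability,*
$$\begin{array}{ll}
\Phi\sim\left(\frac{1-ab}{1-a}\right)^{1/(1-ab)}L_0, & a,b<1,\\[1mm]
\Phi\sim\left(\frac{(1-b)A}{B}\ln N\right)^{1/(1-b)}, & a=1,\ b<1,\\[1mm]
\ln\Phi\sim(1-e^{-A/B})\ln N, & a=b=1.
\end{array} \tag{4}$$

**B.** *Let $p,q>0$. Simple digraphs can follow the two laws up to $(N^p,N^q)$ only if*
$$\begin{array}{lll}
ap\le1, & bq\le1, & \text{for } a,b>1,\\
p+(1-B/A)_+\,q\le1, & q+(1-A/B)_+\,p\le1, & \text{for } a=b=1,\\
p+bq\le1, & q+ap\le1, & \text{otherwise}.
\end{array} \tag{5}$$
*If both inequalities are strict, Algorithm II of Sec. 4.2 produces w.h.p. a simple digraph that is exact up to $(N^p,N^q)$.*

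**C.** *Let $a,b<1$ and*
$$K^*=\Big(\frac{1-ab}{1-b}\Big)^{1/(1-a)}K_0,\qquad L^*=\Big(\frac{1-ab}{1-a}\Big)^{1/(1-b)}L_0. \tag{6}$$
*No simple digraphs follow the two laws up to $((1+\varepsilon)K^*,L_0)$ or up to $(K_0,(1+\varepsilon)L^*)$. The output of Algorithm III of Sec. 4.3 follows them, in probability, up to $((1-\varepsilon)K^*,(1-\varepsilon)L^*)$.*

Once the quotas are drawn, all three algorithms run in time $O(N+M)$.

## 3 Degree distributions of the two-threshold algorithm

We first derive two general estimates and then apply them case by case. All asymptotic relations hold w.h.p., uniformly in the vertex and turn indices.

Let $N_D(k)$ and $N_C(k)$ count the out-quotas and in-quotas that are at least $k$. Given $N_D(k)$, the count $N_D(k+1)$ is binomial. Hence $N_D(k)/S(k)$ is a martingale in $k$, with mean $N$ and variance at most $N/S(k)$. Kolmogorov's inequality gives
$$\Pr\Big(\sup_{k\le K}\Big|\frac{N_D(k)}{NS(k)}-1\Big|>\varepsilon\Big)\le\frac1{\varepsilon^2NS(K)}, \tag{7}$$
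and likewise for $N_C$. In particular, an exact graph follows the two laws whenever $NS(K)\to\infty$ and $NR(L)\to\infty$. Sums of quotas are evaluated from (7) through $\sum_i\min(D_i,K)=\sum_{k=1}^KN_D(k)$. For $a=1$ and fixed $t,u\in(0,1]$, Chebyshev's inequality also gives
$$\sum_{i\le tN}\min(D_i,N^u)\sim tuA\,N\ln N, \tag{8}$$
since the variance of the sum is $O(N^2)$.

The second estimate says that all open in-ports fill at the same rate. The idea of a common level is familiar from online $b$-matching [16], and we follow its evolution in the manner of the differential equation method [17].

Condition on the in-quotas and on the first $n-1$ turns. Every open port $j\ne n$ then receives an edge at turn $n$ with probability
$$\pi_n=\phi(m_n),\qquad \phi(m)=\frac{\mathbb E\min(D,m)}m .$$
The function $\phi$ is nonincreasing, and we set $\phi(0)=\phi(1)$. Give each closed port $j\ne n$ a fictitious edge with the same probability. If $H_j(n)$ counts the real and fictitious edges received in $n$ turns, the in-degree of $j$ is $\min(C_j,H_j(n))$. Define the *level*
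$$\Phi_n=\pi_1+\dots+\pi_n.$$

A port misses only its own turn, so the compensator $P_j(n)$ of $H_j(n)$ lies in $[\Phi_n-1,\Phi_n]$. For every real $t$, the process $\exp(tH_j-(e^t-1)P_j)$ is a supermartingale, as in [18]. For $0<\delta<1$, the maximal inequality with $t=\ln(1+\delta)$ and $t=-\delta$ yields
$$\Pr\big(\exists n:\ |H_j(n)-P_j(n)|>\delta P_j(n)+h\big)\le2e^{-\delta h/2}.$$
Choose any $\lambda\gg\ln N$, put $\delta=(\ln N/\lambda)^{1/2}$ and $h=4\delta\lambda$, and sum over $j$. With probability at least $1-2/N$,
$$H_j(n)=\Phi_n+o(\Phi_n+\lambda)\quad\text{for all } j,n. \tag{9}$$
The proof uses only that the eligible ports have a common conditional probability $\pi_n$. It will therefore apply in Sec. 4 too.

Let $M_n$ be the number of edges after $n$ turns, and let $\Lambda\ge\lambda$ satisfy $NR(\Lambda)\to\infty$. By (7) and (9), as long as $\lambda\le\Phi_n\le\Lambda$,
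$$m_{n+1}\sim NB\,\Phi_n^{-b},\qquad M_n\sim N\,\mathbb E\min(C,\Phi_n). \tag{10}$$
For $\Phi_n<\lambda$, the same expressions evaluated at $\lambda$ give an asymptotic lower bound for $m_{n+1}$ and upper bound for $M_n$.

Suppose that $\lambda\le\Phi_N\le\Lambda$. Then every in-degree is $\min(C_j,(1+o(1))\Phi_N)$, and every $m_n$ is at least $(1-o(1))NB\Phi_N^{-b}$. This is the exactness claimed in statement A, with $\Phi=\Phi_N$. Both cutoffs diverge, so both empirical distributions converge. When $a,b\le1$, the task is thus to compute $\Phi_N$.

### 3.1 The case of a finite mean, $\max(a,b)>1$

Suppose that $\mathbb ED<\mathbb EC\le\infty$, and choose $t$ with $\mathbb E\min(C,t)>\mathbb ED$. Convergence of the in-degree distribution would give $M\ge(1-o(1))N\,\mathbb E\min(C,t)$. This contradicts $M\le\sum_iD_i\sim N\,\mathbb ED$. The case $\mathbb EC<\mathbb ED$ is symmetric. The argument uses only that no degree exceeds its quota, so it does not depend on how partners are chosen.

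Now let $\mathbb ED=\mathbb EC<\infty$. The unused quotas $U=\sum_iD_i-M$ and $W=\sum_jC_j-M$ differ by $o(N)$. Fix $\delta>0$ and choose $t$ with $\mathbb E[C;C>t]<\delta/2$. If $W\ge\delta N$, at least $\delta N/(2t)$ in-ports are open at the end, and hence at every turn. Since $\max_iD_i=o(N)$, this gives $U=0$ and $W=o(N)$, a contradiction. Thus $U,W=o(N)$, and all but $o(N)$ ports meet their quotas.

Therefore, when one mean is finite, both laws are reproduced precisely when the means are equal.

### 3.2 The dense case, $a,b<1$

Here $\phi(m)\sim Am^{-a}/(1-a)$. Put $L_1^{1-ab}=\frac{1-ab}{1-a}L_0^{1-ab}$, and take $\lambda=\ln^2N$ and $\Lambda=2L_1$. Since $\pi_n\ge\phi(N)$, the level reaches $\lambda$ within $O(N^a\ln^2N)=o(N)$ turns. From then on, while it stays below $\Lambda$, (10) and (3) give
$$\Phi_{n+1}-\Phi_n\sim\frac{A(NB)^{-a}}{1-a}\,\Phi_n^{ab}=\frac{L_1^{1-ab}}{(1-ab)N}\,\Phi_n^{ab}.$$
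These increments are at most $1=o(\Phi_n)$. Hence $\Phi_n^{1-ab}$ grows by $(1+o(1))L_1^{1-ab}/N$ per turn, and
$$(\Phi_n/L_1)^{1-ab}=n/N+o(1). \tag{11}$$
The level never reaches $\Lambda$, and $\Phi_N\sim L_1$. This is the first line of (4).

Put $K_1=NBL_1^{-b}$. By (10),
$$M\sim\frac{K_1L_1}{1-b}\propto N^{(2-a-b)/(1-ab)}.$$
The out-degrees beyond the cutoff also follow from (11). For fixed $t\ge1$, the turns with $m_n\ge tK_1$ form, up to $o(N)$ turns at its end, an initial interval of length $Nt^{-(1-ab)/b}$. Counting the quotas $D_n\ge tK_1$ in this interval gives
$$N_{\rm out}(tK_1)\sim NS(K_1)\,t^{-1/b}.$$

Therefore the in-degrees pile up at $L_1$, while the out-degrees cross over at $K_1$ to a second power law, with exponent $\gamma_{\rm in}/(\gamma_{\rm in}-1)$.

### 3.3 The marginal cases, $\max(a,b)=1$

*Let $a=1$ and $b<1$.* Denote the second expression in (4) by $L_1$. It satisfies $N\,\mathbb E\min(C,L_1)\sim AN\ln N$. Choose $\ln N\ll\lambda\ll L_1$ and $\Lambda=2L_1$.

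By (8), $M\le(A+o(1))N\ln N$, so (10) prevents the level from reaching $(1+\delta)L_1$ for any fixed $\delta\in(0,1)$. Consequently $m_n\ge N^{1-\delta}$ at every turn, and (8) gives $M\ge(1-\delta-o(1))AN\ln N$. A second use of (10) yields $\Phi_N\sim L_1$.

*Let $a=b=1$.* Take $\lambda=\ln^2N$ and $\Lambda=N^{1-\delta}$ with $0<\delta<e^{-A/B}$. While the level is below $\lambda$, we have $m_n\ge\sqrt N$ and $M_n=O(N\ln\ln N)$. By (8), this stage lasts $o(N)$ turns. Afterwards, $\phi(m)\sim A(\ln m)/m$ and (10) give
$$\Phi_{n+1}-\Phi_n\sim\frac A{BN}\,\Phi_n\ln\frac N{\Phi_n}.$$
Thus $\ln\ln(N/\Phi_n)$ decreases by $(1+o(1))A/(BN)$ per turn, starting from $\ln\ln N+o(1)$. The level stays below $\Lambda$, and $\ln(N/\Phi_N)\sim e^{-A/B}\ln N$. This completes (4).

*Let $a<1$ and $b=1$.* We show that all in-ports may close early. Condition on the in-quotas, and let $C_{(m)}$ be the $m$-th largest. Consider the stage during which the number of open ports lies in $[2^r,2^{r+1})$.

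A turn with $D_n\ge2^{r+1}$ serves every open port except that of $n$. After $C_{(2^r)}+1$ such turns, fewer than $2^r$ ports are open and the stage is over. Each turn is of this kind with probability at least a constant times $2^{-ra}$. Let $T$ count the turns that start with some port open. Writing $C_{(m)}=\sum_{s\ge1}\mathbf 1\{N_C(s)\ge m\}$, we obtain
$$\mathbb E[T\mid C_1,\dots,C_N]\le c\sum_{2^r\le N}(C_{(2^r)}+1)2^{ra}\le c'\Big(N^a+\sum_{s\ge1}N_C(s)^a\Big).$$

The event $\max_jC_j\le\delta N$ has limiting probability $e^{-B/\delta}>0$. Given this event, $N_C(s)$ vanishes for $s>\delta N$ and has mean at most $NR(s)$ otherwise. By Jensen's inequality, the conditional mean of $T$ is $O(\delta^{1-a}N+N^a)$, which is below $N/4$ for small $\delta$. Hence, with probability bounded away from zero, the last half of the vertices emit no edge, and $N_{\rm out}(1)\le(\frac12+o(1))NS(1)$.

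Therefore the out-degree distribution does not converge to its quota law in this case. Statement A is proved.

### 3.4 The case of uniform densities $f=g=v=1$

For $\eta=1$, the case simulated in [1], we have $S(k)=R(k)=1/(k+1)$. Although the quota laws coincide, the cutoffs do not. They are $N^{1/e+o(1)}$ for out-degrees and $N^{1-1/e+o(1)}$ for in-degrees, and $M\sim(1-1/e)N\ln N$. By statement B, Algorithm II raises both cutoffs to $N^{1-\varepsilon}$.

## 4 The largest range of the power laws

The upper bounds come from a single cut inequality of Gale–Ryser–Fulkerson type [19]. In a simple digraph, let $J$ be the set of vertices of in-degree at least $l$. A vertex sends at most $|J|$ edges into $J$, so its remaining edges must end outside $J$. Summing over the vertices gives
$$\sum_{r>N_{\rm in}(l)}N_{\rm out}(r)\le\sum_{s=1}^l\big(N_{\rm in}(s)-N_{\rm in}(l)\big). \tag{12}$$
The same holds with "in" and "out" exchanged.

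### 4.1 Bounds for arbitrary simple digraphs

Suppose that the two laws are followed up to $(N^p,N^q)$. Since the counts are integers, $ap\le1$ and $bq\le1$. This proves the first line of (5).

Take $l=\lfloor N^q\rfloor$ in (12), and assume that $p+bq>1$, so that $N_{\rm in}(l)\asymp N^{1-bq}\ll N^p$. The left side is at least of order $N^{1+(1-a)p}$ if $a<1$, and at least $(A(p+bq-1)+o(1))N\ln N$ if $a=1$. The right side is $O(N^{1+(1-b)q})$ if $b<1$, at most $(Bq+o(1))N\ln N$ if $b=1$, and $O(N)$ if $b>1$.

For $a=b=1$ we obtain $A(p+q-1)\le Bq$, which also holds trivially if $p+q\le1$. Together with its mirror image and $p,q\le1$, this is the second line of (5).

For $a\le1\le b$ with $(a,b)\ne(1,1)$, the estimates contradict each other. Hence $p+bq\le1$, and also $q+ap\le bq+p\le1$. The case $b\le1\le a$ is symmetric.

For $a,b<1$, the estimates give $(1-a)p\le(1-b)q$, that is, $p+bq\le q+ap$. Then $q+ap>1$, and the mirror argument forces $p+bq=q+ap$. But decreasing $q$ slightly preserves all our assumptions and destroys this equality. Hence $p+bq\le1$, and by symmetry $q+ap\le1$. This proves (5).

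Finally, let $a,b<1$, and suppose that the laws are followed up to $(\kappa K_0,L_0)$ with $\kappa>1$. Take $l=\lfloor L_0\rfloor$, so that $N_{\rm in}(l)\sim K_0$. By (3), $NAK_0^{1-a}=NBL_0^{1-b}=K_0L_0$. Dividing (12) by this quantity and passing to the limit gives
$$\frac{\kappa^{1-a}-1}{1-a}\le\frac b{1-b}.$$
Therefore $\kappa K_0\le K^*$. With its mirror image, this is the first half of statement C.

### 4.2 The algorithm with released thresholds

Fix integer cutoffs $K,L<N$. We stop testing an out-port once it has passed $K$ tests, and an in-port once it has passed $L$ tests. Such a port is *released* and may accept any number of edges. The *demand* of a port is $\min(D_i,K)$ or $\min(C_j,L)$. A port is now *open* if it is released or its degree is below its demand.

**Algorithm II.**

**i)** Activate the $2N$ ports once each, in order of decreasing demand.

**ii)** While the active port has degree below its demand, join it to a uniformly chosen open port of the opposite kind. Exclude its own vertex and the ports already joined to it.

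Serving large demands first is borrowed from the classical constructions of graphs with given degrees [20]. Here the partners are chosen at random.

If step ii) never gets stuck, the output is simple and exact up to $(K,L)$. For the running time, sort the demands by counting, keep the open ports in two arrays, and scan them by partial random shuffles. A port of demand $k$ inspects at most $k+1$ entries, and the demands sum to at most $2M$. The total time is $O(N+M)$. The same implementation serves for Algorithms I and III.

An out-port of demand $k$ can get stuck only if at most $k$ in-ports are open. Released ports are always open, so this requires
$$N_C(L)\le k\le K. \tag{13}$$
The mirror condition holds for in-ports. We now take $K=\lceil N^p\rceil$ and $L=\lceil N^q\rceil$, with strict inequalities in (5).

*Third line of (5).* By (7), $N_C(L)\gg K$ and $N_D(K)\gg L$. Thus (13) and its mirror image are impossible.

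*First line of (5).* The means are finite, $N_C(L)\to\infty$, and $K=o(N)$. When a port satisfying (13) is active, all existing edges were created by ports of demand at least $N_C(L)$. By finiteness of the means, there are only $o(N)$ such edges. Hence $NR(1)-o(N)>K$ in-ports are untouched and open, and the port is not stuck. In-ports are treated in the same way.

*Second line of (5).* By symmetry let $A\ge B$. The conditions then read $q<1$ and $A(p+q-1)<Bq$, and they imply $p<1$. Increasing $p$ if necessary, we may assume that $p+q>1$ and $Ap>Bq$. In this case we activate all out-ports first, still in order of decreasing demand.

Suppose that a port of demand $k=N^u$ gets stuck. By (13), $1-q-o(1)\le u\le p+o(1)$. All but at most $k$ in-ports have met their quotas, so the number of edges is at least
$$\sum_{s\le N/k}(N_C(s)-k)=(B(1-u)+o(1))N\ln N.$$
It is also at most the total demand of the out-ports activated so far, which is bounded by
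$$kN_D(k)+\sum_{k<r\le K}N_D(r)=(A(p-u)+o(1))N\ln N.$$
But $A(p-u)<B(1-u)$ at $u=1-q$ and at $u=p$, and hence uniformly in between. So no out-port gets stuck, and together they create $(Ap+o(1))N\ln N$ edges.

Apply (9) to these turns, conditioning on all quotas, with $\lambda=\ln^2N$. If the final level were at most $2L$, every in-degree would be at most $3L$. The number of edges would then be at most
$$\sum_j\min(C_j,L)+3LN_C(L)=(Bq+o(1))N\ln N,$$
contradicting $Ap>Bq$. So the level exceeds $2L$, and (9) shows that every in-port has already met its demand. Statement B is proved.

The argument from (13) needs neither power laws nor independence of $D_i$ and $C_i$. For any joint law with unbounded marginals, let $K,L\to\infty$ so slowly that $NR(L)\gg K$ and $NS(K)\gg L$. Algorithm II then reproduces that joint law, whatever its means. In particular, it works for all positive densities $f,g,v$ and all $\eta$.

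### 4.3 The algorithm with a complete core, $a,b<1$

Inequality (12) is tight when the large emitters are joined to all large absorbers and the other emitters send edges only to the large absorbers. This suggests the following rule. Let $I=\{i:D_i\ge K_0\}$ and $J=\{j:C_j\ge L_0\}$, so that $|I|\sim L_0$ and $|J|\sim K_0$.

**Algorithm III.**

**i)** Draw all edges from $I$ to $J$, except loops.

**ii)** The vertices outside $I$, in order of decreasing $D_i$, take a turn as in Algorithm I, using only the open in-ports of $J$.

**iii)** Repeat step ii) with directions reversed and with $I,D$ exchanged for $J,C$.

Steps ii) and iii) involve disjoint sets of ports, so it suffices to analyze step ii). Condition on all quotas. Start the counters $H_j$ at the degrees left by step i), and start the level at $|I|$. Estimate (9) applies with $\lambda=\ln^2N$.

When the level is $\ell L_0$, with $\ell$ bounded, the number of open ports in $J$ is $(\ell^{-b}+o(1))K_0$. The number of edges created so far in step ii) is
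$$\Big(\frac{\ell^{1-b}-1}{1-b}+o(1)\Big)K_0L_0. \tag{14}$$
If the active vertex has quota $\nu K_0$, this number is at most
$$\sum_{\nu K_0\le D_i<K_0}D_i=\Big(a\int_\nu^1t^{-a}dt+o(1)\Big)K_0L_0. \tag{15}$$
Hence $\ell\le\ell(\nu)+o(1)$, where
$$\ell(\nu)^{1-b}=1+a(1-b)\int_\nu^1t^{-a}dt.$$
Since $a<1<1/b$, we have for $0<\nu<1$
$$\ell(\nu)^{1-b}<1+\frac{1-b}b\int_\nu^1t^{-1/b}dt=\nu^{-(1-b)/b}.$$
Thus $\ell(\nu)^{-b}>\nu$ on $[0,1)$: there are more open ports than the active vertex requires.

By continuity, for any fixed $\delta>0$ all quotas up to $(1-\delta)K_0$ are met exactly. By monotonicity of $\ell(\nu)$, the other vertices outside $I$ obtain at least $(1-\delta)K_0$ edges each. So (15) with $\nu=0$ is asymptotically the number of edges created. By (14), the final level is asymptotic to $\ell(0)L_0=L^*$. Each $j\in J$ ends with in-degree $(1+o(1))\min(C_j,L^*)$.

Adding the mirror statement for step iii), we see that all quotas below $(1-\delta)K_0$ or $(1-\delta)L_0$, respectively, are met exactly. Every other degree is asymptotic to $\min(D_i,K^*)$ or $\min(C_j,L^*)$. By (2) and (7), the two laws are followed up to $((1-\varepsilon)K^*,(1-\varepsilon)L^*)$. Statement C is proved.

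### 4.4 The undirected case, $1<\gamma<2$

Put $a=b=\gamma-1$ and $A=B$, so that $K_0=(AN)^{1/\gamma}$. An undirected graph is a symmetric digraph, so by Sec. 4.1 its power law cannot extend asymptotically beyond
$$K^*=\gamma^{1/(2-\gamma)}(AN)^{1/\gamma}.$$
Steps i) and ii) of Algorithm III, with $I=J$ and undirected edges, attain this value.

The ensemble of [9] is truncated differently. Its degrees are drawn independently with probabilities proportional to $k^{-\gamma}$ on $1\le k\le k_c$, and are conditioned on an even sum. The latter event has probability tending to $1/2$ and does not affect statements holding w.h.p. Put $A=1/(a\zeta(\gamma))$ and $k_c=\kappa K_0$. By (7), the number $N_D(sK_0)$ of degrees at least $sK_0$ is asymptotic to $\rho(s)K_0$, where
$$\rho(s)=s^{-a}-\kappa^{-a},\qquad 0<s<\kappa.$$

We use the Erdős–Gallai theorem in the following form [21]. A sequence $d_1\ge d_2\ge\dots$ with even sum is graphical if and only if
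$$\sum_{i\le m}d_i\le\sum_{s=1}^mN_D(s)-m\quad\text{whenever } d_m\ge m.$$
For $m\le\delta K_0$ with $\rho(\delta)>\kappa$, this holds because $N_D(m)-1>k_c$. For larger $m=\mu K_0$, the right side minus the left side is $(F(\mu)+o(1))K_0^2$, where
$$F(\mu)=\int_0^\mu(\rho-\rho^{-1})\,ds.$$
Here $\rho^{-1}$ is the inverse function, and $\mu$ runs up to the fixed point $\mu_*$ of $\rho$.

We have $(\rho\circ\rho)'(s)=a^2(s\rho(s))^{-1-a}$, and $s\rho(s)$ is strictly concave. So this derivative equals 1 at most twice, and $\rho\circ\rho$ has at most three fixed points. One is $\mu_*$, and each zero $s<\mu_*$ of $F'$ supplies two more, $s$ and $\rho(s)$. Thus $F'$, which is positive near 0, vanishes at most once in $(0,\mu_*)$. It follows that $F>0$ on $(0,\mu_*]$ if and only if $F(\mu_*)>0$.

With $t=\mu_*/\kappa$, the fixed point equation reads $\kappa=(1-t^a)^{1/\gamma}/t$, which is decreasing in $t$. Integration gives
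$$(1-a)\mu_*^{a-1}F(\mu_*)=1+a-at^{a-1}-(1-a)t^a.$$
The right side increases from $-\infty$ to $a$ on $(0,1)$, so it has a unique zero $t_c$.

Therefore the sequence is w.h.p. graphical for $\kappa<\kappa_c$ and w.h.p. not graphical for $\kappa>\kappa_c$, where
$$\kappa_c=(1-t_c^a)^{1/\gamma}/t_c.$$
This decides the behavior on the critical scale of [9] for every $\kappa\ne\kappa_c$.

## 5 Discussion and Conclusion

The independent tuning proposed in [1] holds for Algorithm I throughout the square $1<\gamma_{\rm in},\gamma_{\rm out}<2$. There the algorithm selects its own cutoffs, without being told the exponents. They lie at the corner $p+bq=q+ap=1$ of the region (5), so no simple digraph can improve the order of either one without lowering the other. When an exponent exceeds 2, the equality of the two degree sums defeats the algorithm unless the means agree.

Releasing the thresholds of a vanishing fraction of the ports removes this obstacle. Algorithm II realizes every pair of exponents, with no condition on the means, throughout the interior of the admissible region. Algorithm III attains the optimal prefactors at the corner. For example, if $\gamma_{\rm in}=\gamma_{\rm out}=3/2$ and $A=B=1$, the cutoffs of Algorithm I are about $0.76N^{2/3}$ and $1.72N^{2/3}$. Those of Algorithm III are both $\frac94N^{2/3}$.

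We have not determined the optimal prefactors along the rest of the boundary of (5). Nor do we claim that the outputs are uniform among digraphs with the same degrees; Algorithm III in particular contains a complete core. The degree correlations and distances in these graphs remain to be studied.

## References

[1] D. Volchenkov, Ph. Blanchard, *An algorithm generating scale free graphs*, arXiv:cond-mat/0204126 (2002).

[2] A. Broder et al., Computer Networks **33**, 309 (2000).

[3] H. Seyed-allaei, G. Bianconi, M. Marsili, Phys. Rev. E **73**, 046113 (2006).

[4] A.-L. Barabási, R. Albert, Science **286**, 509 (1999).

[5] B. Bollobás, C. Borgs, J. Chayes, O. Riordan, Proc. 14th ACM-SIAM SODA, 132 (2003).

[6] N. Chen, M. Olvera-Cravioto, Stochastic Systems **3**, 147 (2013).

[7] O. Williams, C. I. Del Genio, PLoS ONE **9**, e110121 (2014).

[8] C. I. Del Genio, T. Gross, K. E. Bassler, Phys. Rev. Lett. **107**, 178701 (2011).

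[9] Y. Baek, D. Kim, M. Ha, H. Jeong, Phys. Rev. Lett. **109**, 118701 (2012).

[10] P. Valigi, M. Á. Serrano, C. Castellano, L. Cirigliano, arXiv:2512.24976.

[11] O. T. Courtney, G. Bianconi, Phys. Rev. E **97**, 052303 (2018).

[12] F. Caron, E. B. Fox, J. R. Stat. Soc. B **79**, 1295 (2017).

[13] Z. Naulet, D. M. Roy, E. Sharma, V. Veitch, arXiv:1712.01745.

[14] E. Floriani, D. Volchenkov, R. Lima, J. Phys. A **36**, 4771 (2003).

[15] M. D. Penrose, J. Appl. Probab. **53**, 57 (2016).

[16] B. Kalyanasundaram, K. R. Pruhs, Theor. Comput. Sci. **233**, 319 (2000).

[17] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995).

[18] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[19] D. Gale, Pacific J. Math. **7**, 1073 (1957); H. J. Ryser, Canad. J. Math. **9**, 371 (1957); D. R. Fulkerson, Pacific J. Math. **10**, 831 (1960).

[20] D. J. Kleitman, D. L. Wang, Discrete Math. **6**, 79 (1973).

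[21] P. Erdős, T. Gallai, Mat. Lapok **11**, 264 (1960); I. E. Zverovich, V. E. Zverovich, Discrete Math. **105**, 293 (1992).
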